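\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{The union-closed conjecture is asymptotically true\\ for edge-rich families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of $N$ sets spans a subgraph of the hypercube with average degree at most $\log_2N$. We prove that if the family is union-closed and its average degree is at least $(1-\eps)\log_2N$, then some element lies in at least a $\frac12-3\sqrt\eps$ fraction of its members. Nothing is assumed about the density of the family. This gives Frankl's conjecture asymptotically for every union of $N^{o(1)}$ subcubes, and a second theorem does the same for low-complexity mixtures of product measures. The proofs use entropy and a dependent coupling. We also show that coupling arguments face no barrier below the truth: Sawin's coupling question is equivalent to Frankl's conjecture. So is the weighted conjecture recently refuted by Wang, once its minimum is replaced by any larger mean, and so is a Brunn--Minkowski type inequality for unions of two families.
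\end{abstract}

\section{Introduction}\label{sec:intro}

Let $V$ be a finite set, and call $\F\subseteq2^V$ \emph{union-closed} if it contains the union of any two of its members. Write $q_\F(i)$ for the fraction of members that contain $i$, and put $\delta(\F)=\max_iq_\F(i)$. Let $c^*$ be the infimum of $\delta(\F)$ over all union-closed families with at least two members. Power sets show that $c^*\le1/2$.

\begin{conjecture}[Frankl \cite{Frankl}]\label{conj:frankl}
$c^*=1/2$.
\end{conjecture}

Gilmer \cite{Gilmer} proved that $c^*>0$ by comparing the entropy of a random member with that of the union of two. Refinements of his argument have stalled just above $0.38$. Wang \cite{Wang} recently showed that a natural weighted strengthening of the conjecture holds with no positive constant at all. We address two questions that these developments raise. Can an entropy argument reach $1/2$? And which strengthenings of the conjecture can be true?

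Two sets are \emph{neighbours} if they differ in exactly one element. Let $d(\F)$ be the average number of neighbours that a member of $\F$ has in $\F$. The edge-isoperimetric inequality \cite{Harper} says that $d(\F)\le\log|\F|$, where all logarithms are to base $2$. Our first result treats the families for which this is nearly an equality.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\F$ be union-closed with $|\F|\ge2$, and let $\eps>0$. If $d(\F)\ge(1-\eps)\log|\F|$, then
\[
 \delta(\F)\ge\frac12-3\sqrt\eps .
\]
\end{theorem}

The size of the ground set plays no role. A \emph{subcube} is a family of the form $\{A:S\subseteq A\subseteq T\}$.

\begin{corollary}[Few subcubes]\label{cor:subcubes}
If a union-closed family with $N\ge2$ members is a union of $M$ subcubes, then some element has frequency at least $\frac12-3\sqrt{\log M/\log N}$.
\end{corollary}

\begin{proof}(of Corollary~\ref{cor:subcubes} assuming Theorem~\ref{thm:main})
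Assign each member to one subcube that contains it, and let $N_j$ members be assigned to the $j$th. Each of these has at least $\log N_j$ neighbours in $\F$. By convexity, $d(\F)\ge\sum_j(N_j/N)\log N_j\ge\log N-\log M$.
\end{proof}

The same method gives a bound for every family, with an error term that measures how unpredictable its conditional entropies are. For a random subset $X$ of $[n]$ write $\delta(X)=\max_i\Pb(i\in X)$. Call $X$ \emph{stable} if $H(X\cup Y)\le H(X)$ whenever $Y$ has the same law as $X$, however the two are coupled. A uniform member of a union-closed family is stable. A \emph{label} is any finite-valued random variable $W$ defined jointly with $X$. With $h$ the binary entropy function, put
\begin{equation}\label{eq:profile}
 x_i=\Pb(X_i=0\mid W,X_{<i}),\qquad \eta_i=h(x_i),\qquad
 \bar\eta_i=\E[\eta_i\mid W],\qquad D=\sum_{i=1}^n\E|\eta_i-\bar\eta_i| .
\end{equation}
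We call $(\eta_i)$ the \emph{entropy profile}. The number $D$ is the error made in predicting it from the label.

\begin{theorem}[Predictable profiles]\label{thm:profile}
Let $X$ be stable with $H(X)>0$. For every label $W$,
\[
 \delta(X)\ge\frac12-3\sqrt{\frac{I(X;W)+D}{H(X)}} .
\]
\end{theorem}

For example, this gives $\frac12-o(1)$ for union-closed families of size $2^{\Omega(n)}$ in which membership depends only on the intersection sizes with $o(n)$ disjoint blocks (Corollary~\ref{cor:meanfield}).

Both theorems are proved by exhibiting a coupling that increases entropy. Sawin asked whether such a coupling always exists, and noted that this would imply Conjecture~\ref{conj:frankl}.

\begin{question}[Sawin {\cite[Question 9]{Sawin}}]\label{q:sawin}
If $H(X)>0$ and $\delta(X)<1/2$, must $X$ fail to be stable?
\end{question}

The question concerns arbitrary distributions, so it looks much stronger than the conjecture. In fact the two are equivalent, and the link between them is a weighted problem. For nonzero $w:2^V\to\mathbb R_{\ge0}$, let $\delta(w)$ be $\delta(X)$ for $X$ drawn proportionally to $w$. Wang showed that $\delta(w)$ can be arbitrarily small when $w(\varnothing)=0$ and $w(A\cup B)\ge\min\{w(A),w(B)\}$. The minimum turns out to be the only mean for which this happens. Call $M$ a \emph{strict mean} if $M(a,a)=a$, and $\min\{a,b\}<M(a,b)\le\max\{a,b\}$ for all distinct $a,b>0$.

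\begin{theorem}[Weights and couplings]\label{thm:weights}
\leavevmode
\begin{enumerate}[(a)]
\item Let $M$ be a strict mean. Suppose that $w$ is positive on some nonempty set, and that $w(A\cup B)\ge M(w(A),w(B))$ whenever $w(A),w(B)>0$. Then $\delta(w)\ge c^*$, and this constant is optimal.
\item The infimum of $\delta(X)$ over stable $X$ with $H(X)>0$ is $c^*$. In particular, Question~\ref{q:sawin} has a positive answer if and only if Conjecture~\ref{conj:frankl} holds.
\end{enumerate}
\end{theorem}

Our last theorem restates the conjecture as an inequality for two unrelated families. Write $\A\vee\B=\{A\cup B:A\in\A,\ B\in\B\}$. A \emph{random family} $\bA$ is a random nonempty union-closed family on a fixed finite ground set, and $\delta(\bA)=\max_i\E\,q_{\bA}(i)$.

\begin{theorem}[Brunn--Minkowski form]\label{thm:BM}
Conjecture~\ref{conj:frankl} holds if and only if every random family $\bA$ and an independent copy $\bA'$ satisfy
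\begin{equation}\label{eq:BM}
 \E\log|\bA\vee\bA'|\ \ge\ 2\,(1-\delta(\bA))\,\E\log|\bA| .
\end{equation}
\end{theorem}

Thus a violation of \eqref{eq:BM} on a small ground set would refute the conjecture on a much larger one. The construction behind Theorem~\ref{thm:BM} also shows that every counterexample can be strictly improved (Corollary~\ref{cor:improve}), and that a conjecture of Das and Wu is equivalent to Frankl's (Corollary~\ref{cor:daswu}).

We do not prove Conjecture~\ref{conj:frankl}, and we do not improve the lower bound on $c^*$. As we explain at the end of Section~\ref{sec:edges}, removing the error term from Theorem~\ref{thm:main}, for any one value of $\eps$, would prove the conjecture in full.

\paragraph{Context and related constructions.}
The conjecture is known for very dense families \cite{BBE,Karpas}. Reimer's theorem \cite{Reimer} gives $\frac12-o(1)$ when $\log|\F|=(1-o(1))|V|$. See \cite{BS} for other special cases. Edge-rich families can be far sparser than these. They include the families in the block constructions of Kahn \cite{Kahn} and Wang \cite{Wang} when the blocks are large, since almost all members then lie in a few subcubes of equal size. Section~\ref{sec:random} borrows the counting principle of those constructions, which is to make unions of different classes negligible. Weighted forms of the conjecture were discussed in Polymath11 \cite{Gowers}.

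The deficit $\log|\F|-d(\F)$ is the dual total correlation of the uniform measure on $\F$. Austin \cite{Austin} showed that a measure with small dual total correlation is a mixture of nearly product measures. We need error terms relative to $\log|\F|$ rather than $|V|$, and we obtain them directly by the pinning argument of \cite{Montanari,RT}.

\paragraph{Recent developments on the conjecture.}
Gilmer's constant $0.01$ was raised to $(3-\sqrt5)/2$ in \cite{AHS,CL,Pebody,Sawin}, which is the limit of independent sampling for general distributions. Sawin \cite{Sawin} introduced dependent couplings to pass this value. They were analysed by Yu \cite{Yu} and Cambie \cite{Cambie}, and Liu \cite{Liu} added conditionally i.i.d.\ couplings. Recent preprints of Costa and Sadhu \cite{CS} and Jiang \cite{Jiang} reach about $0.382885$. Our coupling is conditionally i.i.d.\ in Liu's sense. The new ingredient is the label, which is sampled independently for the two sets while their remaining randomness is shared.

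\subsection{Proof overview}

Suppose first that $\F$ is partitioned into subcubes. Choose two of them, $\C$ and $\C'$, independently and proportionally to size. Let coordinate $i$ be absent from $\C$ with probability $a_i$ and free in $\C$ with probability $e_i$, so that $1-q_\F(i)=a_i+e_i/2$. Then $\C\vee\C'$ is a subcube inside $\F$, and $i$ is free in it with probability
\[
 e_i^2+2a_ie_i=2e_i(1-q_\F(i)).
\]
Summing over $i$ gives $2(1-\delta(\F))\,\E\dim\C\le\log|\F|$. If the subcubes have dimension close to $\log|\F|$, this forces $\delta(\F)\ge\frac12-o(1)$.

\paragraph{Independent labels, shared bits.}
Independent sampling misses this bound, because the union of two independent fair bits has entropy $h(1/4)<1$. In the calculation above the \emph{subcubes} are independent, which brings in the frequencies, while the \emph{free bits} can be taken equal, which loses no entropy. In general the label replaces the subcube. Two error terms appear. The shared bits may influence where later entropy is located, and this costs $D$. Some conditional probabilities may lie strictly between $1/2$ and $1$, and we control these by running the coupling a second time with equal labels. In an edge-rich family, a small random set of coordinates is a label that makes both errors small.

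\paragraph{From weights and random families to ordinary families.}
A distribution is stable exactly when its support is union-closed and its weights increase along inclusions. Unlike Wang's minimum condition, this survives taking powers, so the heavy sets in a large power form a union-closed family with almost the same frequencies. A random family is realized in a similar way, as a union of many product classes whose joins are exponentially smaller than the classes.

\paragraph{Organization.}
Section~\ref{sec:coupling} defines the coupling and proves two scalar inequalities for it. Section~\ref{sec:labels} proves Theorem~\ref{thm:profile}, and Section~\ref{sec:edges} proves Theorem~\ref{thm:main}. Sections~\ref{sec:weights} and~\ref{sec:random} prove Theorems~\ref{thm:weights} and~\ref{thm:BM}, and do not depend on the earlier sections.

\paragraph{Notation.}
Sets are identified with their indicator vectors, $X_S$ is the restriction of $X$ to the coordinates in $S$, and $u_+=\max\{u,0\}$. We use the standard bounds
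\begin{equation}\label{eq:hbounds}
 2\min\{x,1-x\}\le4x(1-x)\le h(x)\le2\sqrt{x(1-x)} .
\end{equation}

\section{The coupling}\label{sec:coupling}

Fix a random set $X\subseteq[n]$ and a label $W$, and let $\xi_i(w,a)=\Pb(X_i=0\mid W=w,\ X_{<i}=a)$. Put
\[
 z(x)=(2x-1)_+,\qquad\text{so that}\qquad x=\min\{x,\tfrac12\}+\tfrac12z(x).
\]
Let $(W,W')$ be any coupling of the label with itself. Let $U_i,R_i,R_i'$, for $i\in[n]$, be uniform on $[0,1]$ and independent of each other and of the labels. We generate $X$ and $Y$ one coordinate at a time. With $x_i=\xi_i(W,X_{<i})$ and $y_i=\xi_i(W',Y_{<i})$, set
\begin{align*}
 X_i=0&\iff U_i\le\min\{x_i,\tfrac12\},\quad\text{or}\quad U_i>\tfrac12\text{ and }R_i\le z(x_i),\\
 Y_i=0&\iff U_i\le\min\{y_i,\tfrac12\},\quad\text{or}\quad U_i>\tfrac12\text{ and }R_i'\le z(y_i).
\end{align*}
Define the symmetric kernel
\[
 K(x,y)=h\Bigl(\min\{x,y,\tfrac12\}+\tfrac12z(x)z(y)\Bigr).
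\]
If $\min\{x,y\}\le1/2$, then $K(x,y)=h(\min\{x,y\})$.

\begin{lemma}[Entropy of the union]\label{lem:union}
Both $(W,X)$ and $(W',Y)$ have the original joint law of the label and the set, and
\[
 H(X\cup Y)\ge\sum_{i=1}^n\E K(x_i,y_i).
\]
\end{lemma}
\begin{proof}
The triple $(U_i,R_i,R_i')$ is independent of $(W,W',X_{<i},Y_{<i})$. Given the latter, $X_i=0$ has probability $x_i$ and $Y_i=0$ has probability $y_i$, which proves the first claim. Both events occur with probability $\min\{x_i,y_i,\frac12\}+\frac12z(x_i)z(y_i)$. Let $Z=X\cup Y$. Since $Z_{<i}$ is a function of $(X_{<i},Y_{<i})$,
\[
 H(Z)=\sum_iH(Z_i\mid Z_{<i})\ge\sum_iH(Z_i\mid W,W',X_{<i},Y_{<i})=\sum_i\E K(x_i,y_i).\qedhere
\]
\end{proof}

\begin{lemma}[A bilinear lower bound]\label{lem:bilinear}
For all $x,y\in[0,1]$,
\[
 K(x,y)\ge y\,h(x)+x\,h(y)-z(x)h(x)-z(y)h(y).
\]
\end{lemma}
\begin{proof}
Assume $x\le y$. Then $K(x,y)\ge h(x)$. Indeed, equality holds if $x\le1/2$, and otherwise the argument of $h$ in $K$ lies in $[\frac12,x]$. It therefore suffices to prove
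\begin{equation}\label{eq:bilinear}
 (1-y)h(x)\ge(x-z(y))h(y).
\end{equation}
If $y\le1/2$, then $(1-y)h(x)\ge y\,h(x)\ge x\,h(y)$ by concavity. If $x\ge1/2$, then $h(x)\ge h(y)$ and $x-z(y)\le y-z(y)=1-y$. Finally, let $x<1/2<y$. We may assume $x-z(y)\ge0$. Now $h(x)\ge2x$ and $h(y)\le1$, so \eqref{eq:bilinear} follows from
\[
 2x(1-y)-(x-z(y))=(2y-1)(1-x)\ge0.\qedhere
\]
\end{proof}

\begin{lemma}[A gain from biased bits]\label{lem:gain}
Let $\gamma(x)=z(x)\sqrt{h(x)}$. For all $x,y\in[0,1]$,
\[
 K(x,y)\ge\min\{h(x),h(y)\}+\tfrac38\,\gamma(x)\gamma(y).
\]
\end{lemma}
\begin{proof}
If $\min\{x,y\}\le1/2$, or if $x=y=1$, the claim is immediate. Otherwise assume $x\ge y$, and put $s=z(x)^2$ and $t=z(y)^2$, so that $0<t\le s$ and $t<1$. Let
\[
 f(u)=h\Bigl(\frac{1+\sqrt u}2\Bigr)=\frac1{\ln2}\sum_{k\ge1}\frac{1-u^k}{2k(2k-1)} .
\]
Then $h(x)=f(s)\le f(t)=h(y)$ and $K(x,y)=f(st)$. The function $-f'(u)=\frac1{2\ln2}\sum_{j\ge0}\frac{u^j}{2j+1}$ is increasing and $st\ge t^2$, so
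\[
 f(st)-f(s)\ge\frac{s(1-t)}{2\ln2}\sum_{j\ge0}\frac{t^{2j}}{2j+1}.
\]
On the other hand, $1-t^k=(1-t)\sum_{j<k}t^j$ and $\sum_{k>j}\frac1{2k(2k-1)}\le\frac1{2j+1}$. Hence
\[
 f(t)\le\frac{1-t}{\ln2}\sum_{j\ge0}\frac{t^j}{2j+1}
 \le\frac{1-t}{\ln2}\sum_{j\ge0}t^{2j}\Bigl(\frac1{4j+1}+\frac1{4j+3}\Bigr)
 \le\frac{4(1-t)}{3\ln2}\sum_{j\ge0}\frac{t^{2j}}{2j+1}.
\]
The last step uses $\frac1{2a-1}+\frac1{2a+1}\le\frac4{3a}$ with $a=2j+1$. Combining the two estimates,
\[
 f(st)-f(s)\ge\tfrac38\,sf(t)\ge\tfrac38\sqrt{st\,f(s)f(t)}=\tfrac38\,\gamma(x)\gamma(y).\qedhere
\]
\end{proof}

\section{Two ways to choose the labels}\label{sec:labels}

In this section $X$ is stable and $W$ is a label. We keep the notation of \eqref{eq:profile} and write
\[
 H=H(X),\qquad I=I(X;W),\qquad B=\sum_{i=1}^n\E[z(x_i)\eta_i].
\]
The chain rule gives $\sum_i\E\eta_i=H-I$. Since $\eta_i-\bar\eta_i$ has mean zero,
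\begin{equation}\label{eq:halves}
 \sum_i\E(\eta_i-\bar\eta_i)_+=\sum_i\E(\bar\eta_i-\eta_i)_+=D/2 .
\end{equation}

\begin{lemma}[Independent labels]\label{lem:independent}
We have $2(1-\delta(X))H\le H+2I+D+2B$.
\end{lemma}
\begin{proof}
Run the coupling with $W'$ independent of $W$. The variable $y_i$ is built from $W'$ and the $U_j$ and $R_j'$, so it is independent of $W$, and hence of $\bar\eta_i$. Also $0\le y_i\le1$ and $\E y_i=\Pb(X_i=0)\ge1-\delta(X)$. Therefore
\[
 \E[y_i\eta_i]\ge\E[y_i\bar\eta_i]-\E(\bar\eta_i-\eta_i)_+\ge(1-\delta(X))\,\E\eta_i-\E(\bar\eta_i-\eta_i)_+ .
\]
By symmetry, $\E[x_ih(y_i)]$ obeys the same bound. Stability, Lemmas~\ref{lem:union} and~\ref{lem:bilinear}, and \eqref{eq:halves} now give
\[
 H\ge H(X\cup Y)\ge2(1-\delta(X))(H-I)-D-2B.\qedhere
\]
\end{proof}

\begin{lemma}[Equal labels]\label{lem:equal}
We have $B\le\sqrt{\frac83(I+D)H}+D/2$.
\end{lemma}
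\begin{proof}
Run the coupling with $W'=W$, and let $g_i=\E[\gamma(x_i)\mid W]$. Given $W$ and $U_1,\dots,U_{i-1}$, the variables $x_i$ and $y_i$ are the same function of the independent strings $(R_j)_{j<i}$ and $(R_j')_{j<i}$. They are thus conditionally i.i.d., and Jensen's inequality gives $\E[\gamma(x_i)\gamma(y_i)]\ge\E g_i^2$. Moreover,
\[
 \min\{h(x_i),h(y_i)\}\ge\frac{h(x_i)+h(y_i)}2-\frac{|h(x_i)-\bar\eta_i|+|h(y_i)-\bar\eta_i|}2 .
\]
Stability and Lemmas~\ref{lem:union} and~\ref{lem:gain} yield $H\ge(H-I)-D+\frac38\sum_i\E g_i^2$, that is,
\[
 \sum_i\E g_i^2\le\tfrac83(I+D).
\]
Since $\gamma(x_i)\le\sqrt{\eta_i}$, we have
\[
 z(x_i)\eta_i=\gamma(x_i)\sqrt{\eta_i}\le\gamma(x_i)\sqrt{\bar\eta_i}+(\eta_i-\bar\eta_i)_+ .
\]
Hence $B\le\sum_i\E[g_i\sqrt{\bar\eta_i}]+D/2$. The Cauchy--Schwarz inequality and $\sum_i\E\bar\eta_i\le H$ finish the proof.
\end{proof}

\begin{proof}(of Theorem~\ref{thm:profile})
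Let $\kappa=(I+D)/H$. We may assume $\kappa\le1$. The two lemmas give
\[
 1-\delta(X)\le\frac12+\kappa+\sqrt{8\kappa/3}\le\frac12+3\sqrt\kappa .\qedhere
\]
\end{proof}

\begin{corollary}[Mixtures of nearly product measures]\label{cor:meanfield}
Let $\F\subseteq2^{[n]}$ be union-closed with $\log|\F|=\Omega(n)$, and let $X$ be uniform on $\F$. Suppose that some label satisfies
\[
 I(X;W)=o(n)\qquad\text{and}\qquad T:=\sum_iH(X_i\mid W)-H(X\mid W)=o(n).
\]
Then $\delta(\F)\ge\frac12-o(1)$. Such a label exists if membership in $\F$ depends only on the sizes of the intersections with the parts of a partition of $[n]$ into $o(n)$ parts.
\end{corollary}
\begin{proof}
Let $a_i=\Pb(X_i=0\mid W)$. We have $T=\sum_iI(X_i;X_{<i}\mid W)$, so Pinsker's inequality gives $\sum_i\E(x_i-a_i)^2\le T$. Also $|h(x)-h(a)|\le h(|x-a|)\le2|x-a|^{1/2}$. Thus
\[
 D\le2\sum_i\E|\eta_i-h(a_i)|\le4n\,(T/n)^{1/4}=o(n),
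\]
and Theorem~\ref{thm:profile} applies. For parts of sizes $n_1,\dots,n_k$, let $W$ list the intersection sizes. Given $W$, the set $X$ is uniform on a product of slices. Since $\log\binom mb\ge m\,h(b/m)-\log(m+1)$, both $I(X;W)$ and $T$ are at most $\sum_j\log(n_j+1)\le k\log(1+n/k)=o(n)$.
\end{proof}

\section{Edge-rich families}\label{sec:edges}

Let $X$ be uniform on a union-closed family $\F\subseteq2^{[n]}$, and let $H=\log|\F|>0$. Let $b_i$ indicate that the set obtained from $X$ by flipping coordinate $i$ is in $\F$, and put $e_i=\E b_i$. Given all other coordinates, $X_i$ is a fair bit if $b_i=1$ and is determined otherwise. Hence
\begin{equation}\label{eq:edges}
 e_i=H(X_i\mid X_{[n]\setminus\{i\}}),\qquad \sum_ie_i=d(\F).
\end{equation}
Write $\Delta=H-d(\F)$. For $S\subseteq[n]$ define
\[
 \Gamma(S)=\sum_{i\notin S}\bigl(H(X_i\mid X_S)-e_i\bigr).
\]

\begin{lemma}[Pinning a random set of coordinates]\label{lem:pinning}
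Let $0<\tau\le1$, and let $S$ contain each coordinate independently with probability $\tau$. Then
\[
 \E_SH(X_S)\le\tau H+\Delta,\qquad \E_S\Gamma(S)\le\frac{1-\tau}\tau\,\Delta .
\]
\end{lemma}
\begin{proof}
Give the coordinates independent uniform arrival times in $[0,1]$, and let $S_t$ consist of those that arrive before time $t$. Put
\[
 G(t)=\sum_i\bigl(\E\,H(X_i\mid X_{S_t\setminus\{i\}})-e_i\bigr),
\]
where the expectation is over the arrival times. Conditioning reduces entropy, so $G$ is nonincreasing, and $G\ge0$ by \eqref{eq:edges}. Applying the chain rule in order of arrival gives
\[
 \E H(X_{S_\tau})=\int_0^\tau\bigl(d(\F)+G(t)\bigr)\,dt .
\]
The case $\tau=1$ shows that $\int_0^1G=\Delta$, and in particular $d(\F)\le H$. The first bound follows, and so does $G(\tau)\le\Delta/\tau$. The event $i\notin S_\tau$ is independent of $S_\tau\setminus\{i\}$, so $\E\Gamma(S_\tau)=(1-\tau)G(\tau)$.
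\end{proof}

\begin{lemma}[Edges control both error terms]\label{lem:errors}
For any fixed $S\subseteq[n]$, the label $W=X_S$ satisfies
\[
 B\le2\Delta,\qquad D\le2\Delta+2\Gamma(S).
\]
\end{lemma}
\begin{proof}
Coordinates in $S$ have $\eta_i=0$ and contribute nothing. For $i\notin S$ let
\[
 \pi_i=\E[b_i\mid W,X_{<i}],\qquad\beta_i=\E[b_i\mid W].
\]
Flipping coordinate $i$ pairs up the members with $b_i=1$ and does not change $(W,X_{<i})$. So each value of $X_i$ has conditional probability at least $\pi_i/2$, and by \eqref{eq:hbounds},
\begin{equation}\label{eq:paired}
 \pi_i\le2\min\{x_i,1-x_i\}\le\eta_i .
\end{equation}
The chain rule and \eqref{eq:edges} give $\sum_{i\in S}e_i\le H(X_S)$. Therefore
\begin{equation}\label{eq:excess}
 \sum_{i\notin S}\E(\eta_i-\pi_i)=H-H(X_S)-\sum_{i\notin S}e_i\le\Delta .
\end{equation}

To bound $B$, suppose $x>1/2$, and write $z=z(x)$ and $g=h(x)-2(1-x)=h(x)-(1-z)$. By \eqref{eq:hbounds}, $h(x)\ge1-z^2$, so $g\ge z(1-z)$. Hence $z\,h(x)=z(1-z)+zg\le2g$. Together with \eqref{eq:paired}, this gives $z(x_i)\eta_i\le2(\eta_i-\pi_i)$ for every value of $x_i$. Now \eqref{eq:excess} yields $B\le2\Delta$.

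To bound $D$, note that \eqref{eq:paired} implies $\beta_i\le\bar\eta_i$, and so
\[
 |\eta_i-\bar\eta_i|\le(\eta_i-\pi_i)+|\pi_i-\beta_i|+(\bar\eta_i-\beta_i).
\]
The first and third terms have equal means, and by \eqref{eq:excess} they contribute at most $2\Delta$ in total. By Jensen's inequality, the middle term has mean at most $\E|b_i-\beta_i|=2\,\E[\beta_i(1-\beta_i)]$. Given $W$ alone, each value of $X_i$ has probability at least $\beta_i/2$. Hence
\[
 H(X_i\mid W)\ge\E\,h(\beta_i/2)\ge\E[\beta_i(2-\beta_i)]=e_i+\E[\beta_i(1-\beta_i)].
\]
So the middle terms contribute at most $2\Gamma(S)$.
\end{proof}

\begin{proof}(of Theorem~\ref{thm:main})
We may assume $\eps\le1/9$. By hypothesis $\Delta\le\eps H$. For each $S$, Lemmas~\ref{lem:independent} and~\ref{lem:errors} give
\[
 (1-2\delta(\F))H\le2H(X_S)+2\Gamma(S)+6\Delta .
\]
Averaging over $S$ with Lemma~\ref{lem:pinning}, we get
\[
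 1-2\delta(\F)\le2\tau+\frac{2\eps}\tau+6\eps .
\]
Take $\tau=\sqrt\eps$. Then $\delta(\F)\ge\frac12-2\sqrt\eps-3\eps\ge\frac12-3\sqrt\eps$.
\end{proof}

\paragraph{Remark.}
Any counterexample to Conjecture~\ref{conj:frankl} can be made edge-rich. Suppose $\delta(\F)<1/2$. Replacing $\F$ by a power on disjoint ground sets, we may assume that $N=|\F|$ satisfies $\delta(\F)N/(N-1)<1/2$. For a new set $T$ of $m$ elements, let
\[
 \G=\{\varnothing\}\cup\{A\cup C:\ \varnothing\ne A\in\F,\ C\subseteq T\}.
\]
This family is union-closed, all its frequencies are below $1/2$, and $d(\G)/\log|\G|\to1$ as $m\to\infty$. The exact form of Theorem~\ref{thm:main} is therefore equivalent to the whole conjecture.

\section{Weights and couplings}\label{sec:weights}

Call a probability distribution $\mu$ on $2^V$ \emph{monotone} if $\mu(A\cup B)\ge\max\{\mu(A),\mu(B)\}$ whenever $\mu(A),\mu(B)>0$.

\begin{lemma}[Stable means monotone]\label{lem:stable}
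Let $X$ have law $\mu$, and let $M$ be any strict mean. The following are equivalent:
\begin{enumerate}[(i)]
\item $\mu$ is monotone;
\item $\mu(A\cup B)\ge M(\mu(A),\mu(B))$ whenever $\mu(A),\mu(B)>0$;
\item $X$ is stable.
\end{enumerate}
The equivalence of (i) and (ii) also holds for unnormalized weights.
\end{lemma}
\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $\mu(A),\mu(B)>0$. Then $C=A\cup B$ has positive weight. Applying (ii) to $A$ and $C$ gives $\mu(C)\ge M(\mu(A),\mu(C))$, which is impossible if $\mu(C)<\mu(A)$. The same holds for $B$, proving (i). Normalization was not used.

If (i) holds, then Gibbs' inequality gives, for every coupling,
\[
 H(X\cup Y)\le\E[-\log\mu(X\cup Y)]\le\E[-\log\mu(X)]=H(X).
\]
If (i) fails, then (ii) fails for the geometric mean. So there are distinct $A,B$ with $\mu(A\cup B)^2<\mu(A)\mu(B)$. Start from the coupling $Y=X$, and move mass $\theta$ from each of $(A,A)$ and $(B,B)$ to $(A,B)$ and $(B,A)$. The marginals do not change, and the union has law $\mu+\theta(2\cdot\mathbf 1_{A\cup B}-\mathbf 1_A-\mathbf 1_B)$. The derivative of its entropy at $\theta=0$ is
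\[
 \log\mu(A)+\log\mu(B)-2\log\mu(A\cup B)\in(0,\infty].
\]
Hence $X$ is not stable.
\end{proof}

\begin{lemma}[From weights to a family]\label{lem:typical}
If $X$ has a monotone law $\mu$ and $H(X)>0$, then $\delta(X)\ge c^*$.
\end{lemma}
\begin{proof}
Write $H=H(X)$ and fix $0<\eps<H$. On $m$ disjoint copies of $V$, let
\[
 \G=\Bigl\{(A_1,\dots,A_m):\ \prod_{j=1}^m\mu(A_j)\ge2^{-m(H+\eps)}\Bigr\}.
\]
Monotonicity makes $\G$ union-closed. For large $m$, the law of large numbers puts at least half the mass of $\mu^m$ on tuples whose probability lies between $2^{-m(H+\eps)}$ and $2^{-m(H-\eps)}$. Thus $\log|\G|\ge m(H-\eps)-1$, and in particular $|\G|\ge2$.

By symmetry, all blocks of a uniform member of $\G$ have the same law $\nu$. Subadditivity gives $H(\nu)\ge H-\eps-1/m$, and the definition of $\G$ gives $\E_\nu[-\log\mu]\le H+\eps$. So the relative entropy of $\nu$ with respect to $\mu$ is at most $2\eps+1/m$. By Pinsker's inequality,
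\[
 c^*\le\delta(\G)\le\delta(X)+\sqrt{2\eps+1/m}.
\]
Let $m\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}(of Theorem~\ref{thm:weights})
In (a), the normalized weights are monotone by Lemma~\ref{lem:stable}. If they are concentrated on one set, that set is nonempty and $\delta(w)=1$. Otherwise Lemma~\ref{lem:typical} applies. The lower bound in (b) follows from the same two lemmas. Uniform distributions on union-closed families show that $c^*$ is optimal in both parts.
\end{proof}

\section{Random families}\label{sec:random}

For a random family $\bA$ on $V$ with independent copies $\bA_1,\bA_2,\dots$, write
\[
 v_k(\bA)=\E\log|\bA_1\vee\cdots\vee\bA_k| .
\]
The operation $\vee$ is commutative and associative, and $\A\vee\A=\A$ for union-closed $\A$. So a join depends only on which families occur in it.

\begin{lemma}[Realizing a random family]\label{lem:transfer}
If $\sup_{k\ge2}v_k(\bA)<v_1(\bA)$, then $c^*\le\delta(\bA)$.
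\end{lemma}
\begin{proof}
For each large $r$, choose a list $\B_1,\dots,\B_r$ of possible values of $\bA$, so that its empirical distribution tends to the law of $\bA$. Let $u_k$ be the average of $\log|\bigvee_{j\in J}\B_j|$ over the $k$-element sets $J\subseteq[r]$. For fixed $k$ we have $u_k\to v_k(\bA)$ as $r\to\infty$. The convergence is uniform in $k\le r$. Indeed, all logarithms lie in $[0,|V|]$, and a sample of size $k$, with or without replacement, contains every possible value of $\bA$ except with probability exponentially small in $k$. Given $\eps>0$, we can therefore fix $r\ge2$ with
\[
 u:=\max_{2\le k\le r}u_k<u_1,\qquad \frac1r\sum_{j=1}^rq_{\B_j}(i)\le\delta(\bA)+\eps\quad(i\in V).
\]

Take $t$ disjoint copies of $V$ for each permutation $\sigma$ of $[r]$. Let the class $\C_j$ be the product family that uses $\B_{\sigma(j)}$ on every copy indexed by $\sigma$. For nonempty $J\subseteq[r]$, let $\C_J=\bigvee_{j\in J}\C_j$. Joins are computed copy by copy, so $\log|\C_J|=t\,r!\,u_{|J|}$. Since $\C_J\vee\C_{J'}=\C_{J\cup J'}$, the family $\G=\bigcup_J\C_J$ is union-closed.

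Put $L=2^{t\,r!\,u_1}$ and $L'=2^{t\,r!\,u}$. For $j\ne k$ we have $\C_j\cap\C_k\subseteq\C_{\{j,k\}}$, so $|\G|\ge rL-r^2L'$. Any copy of an element $i\in V$ lies in at most $L\sum_jq_{\B_j}(i)+2^rL'$ members of $\G$. As $t\to\infty$ we have $L\to\infty$ and $L'/L\to0$. Hence $c^*\le\delta(\G)\le\delta(\bA)+\eps+o(1)$.
\end{proof}

Inequality \eqref{eq:BM} involves only $k=2$. To make the higher joins small, we use $\bA$ rarely and replace it by the full set about half the time.

\begin{proof}(of Theorem~\ref{thm:BM})
Applying \eqref{eq:BM} to a deterministic family $\F$ with $|\F|\ge2$ gives $\delta(\F)\ge1/2$.

Conversely, suppose that $\bA$ violates \eqref{eq:BM}. Write $p=\delta(\bA)$ and $v_k=v_k(\bA)$, so that $v_2<2(1-p)v_1$ and $v_1>0$. Let $\rho=1/25$ and $0<\theta\le1/100$. Let $\bB$ be a sample of $\bA$, the family $\{V\}$, or the family $\{\varnothing\}$, with respective probabilities
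\[
 \rho,\qquad \alpha=\tfrac12-\rho p-\theta,\qquad \zeta=\tfrac12-\rho(1-p)+\theta .
\]
Then $\delta(\bB)=\frac12-\theta$ and $v_1(\bB)=\rho v_1$. Joining with $\{V\}$ leaves a single set, and joining with $\{\varnothing\}$ changes nothing. So
\[
 v_2(\bB)=2\rho\zeta v_1+\rho^2v_2=\rho v_1-\rho^2\bigl(2(1-p)v_1-v_2\bigr)+2\rho\theta v_1,
\]
which is less than $\rho v_1$ for small $\theta$. For $k\ge3$ we use $|\A\vee\B|\le|\A||\B|$ and $1-\alpha\le0.55$ to get
\[
 v_k(\bB)\le k(1-\alpha)^{k-1}\rho v_1\le0.91\,\rho v_1 .
\]
Lemma~\ref{lem:transfer} now gives $c^*\le\frac12-\theta$.
\end{proof}

We finish with two more applications of Lemma~\ref{lem:transfer}.

\begin{corollary}[No counterexample is optimal]\label{cor:improve}
If $\F$ is union-closed with $|\F|\ge2$ and $\delta(\F)<1/2$, then $c^*<\delta(\F)$.
\end{corollary}
\begin{proof}
Choose $i$ with $a=q_\F(i)>0$. Let $\F_1$ and $\F_0$ consist of the members that do and do not contain $i$. Both are nonempty and union-closed, $\F_0\vee\F_1\subseteq\F_1$, and $\lambda=\log(|\F_0|/|\F_1|)$ is positive. Let $\bA$ equal $\F_1$, $\F_0$ or $\{\varnothing\}$ with probabilities $(1-\theta)a$, $(1-\theta)(1-a)$ and $\theta$. Then $\delta(\bA)=(1-\theta)\delta(\F)$. A join lies in $\F_1$ if one of its factors is $\F_1$, and has at most $|\F_0|$ members otherwise. Thus, for all $k\ge2$,
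\[
 v_1(\bA)=(1-\theta)\bigl(\log|\F_0|-a\lambda\bigr),\qquad
 v_k(\bA)\le\log|\F_0|-\bigl(1-(1-(1-\theta)a)^2\bigr)\lambda .
\]
At $\theta=0$ the first expression exceeds the second by $a(1-a)\lambda>0$. Apply Lemma~\ref{lem:transfer} with a small $\theta>0$.
\end{proof}

The surplus $a(1-a)\lambda$ also appears in Jahangiri's tilted entropy lemma \cite{Jahangiri}, where it gives a finite-size correction to the constant $(3-\sqrt5)/2$.

Das and Wu \cite{DasWu} proved that, for fixed $k$, the $k$th largest frequency is at least $(3-\sqrt5)/2-o(1)$ as $|\F|\to\infty$. They conjectured that the constant can be raised to $1/2$.

\begin{corollary}[The $k$th most frequent element]\label{cor:daswu}
Let $\F$ be union-closed and let $k-1<\log|\F|$. Then the $k$th largest frequency in $\F$ is at least $c^*-(k-1)/\log|\F|$. Consequently the conjecture of Das and Wu is equivalent to Conjecture~\ref{conj:frankl}.
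\end{corollary}
\begin{proof}
Let $E$ consist of the $k-1$ most frequent elements, let $f$ be the $k$th largest frequency, and put $H=\log|\F|$. For $X$ uniform on $\F$, define
\[
 \bA=\{A\setminus E:\ A\in\F,\ A\cap E=X\cap E\}.
\]
This is a random family on $V\setminus E$ with $\delta(\bA)=f$ and $v_1(\bA)=H(X\mid X_E)\ge H-|E|$. Every join of its values lies in $\{A\setminus E:A\in\F\}$, so $v_j(\bA)\le H$ for all $j$. Fix $\alpha$ with $|E|/H<\alpha<1$, and obtain $\bB$ by replacing $\bA$ with $\{V\setminus E\}$ independently with probability $\alpha$. For $j\ge2$,
\[
 v_j(\bB)\le(1-\alpha)^2H<(1-\alpha)(H-|E|)\le v_1(\bB).
\]
Lemma~\ref{lem:transfer} gives $c^*\le f+\alpha$, which proves the bound. So Conjecture~\ref{conj:frankl} implies the conjecture of Das and Wu. For the converse, apply their conjecture with $k=1$ to large powers of a given family.
\end{proof}

\begin{thebibliography}{99}
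\small

\bibitem{AHS} R.~Alweiss, B.~Huang and M.~Sellke, \emph{Improved lower bound for Frankl's union-closed sets conjecture}, arXiv:2211.11731, 2022.

\bibitem{Austin} T.~Austin, \emph{Multi-variate correlation and mixtures of product measures}, Kybernetika 56 (2020), 459--499.

\bibitem{BBE} I.~Balla, B.~Bollob\'as and T.~Eccles, \emph{Union-closed families of sets}, J. Combin. Theory Ser. A 120 (2013), 531--544.

\bibitem{BS} H.~Bruhn and O.~Schaudt, \emph{The journey of the union-closed sets conjecture}, Graphs Combin. 31 (2015), 2043--2074.

\bibitem{Cambie} S.~Cambie, \emph{Better bounds for the union-closed sets conjecture using the entropy approach}, arXiv:2212.12500, 2022.

\bibitem{CL} Z.~Chase and S.~Lovett, \emph{Approximate union closed conjecture}, arXiv:2211.11689, 2022.

\bibitem{CS} S.~Costa and A.~Sadhu, \emph{Beyond Liu's 0.382709 threshold for the union-closed sets conjecture}, arXiv:2610.02295, 2026.

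\bibitem{DasWu} S.~Das and S.~Wu, \emph{Frequent elements in union-closed set families}, arXiv:2412.03862, 2024.

\bibitem{Frankl} P.~Frankl, \emph{Extremal set systems}, in Handbook of Combinatorics, vol.~2, Elsevier, 1995, 1293--1329.

\bibitem{Gilmer} J.~Gilmer, \emph{A constant lower bound for the union-closed sets conjecture}, arXiv:2211.09055, 2022.

\bibitem{Gowers} T.~Gowers, \emph{FUNC1---strengthenings, variants, potential counterexamples}, Gowers's Weblog, January 2016.

\bibitem{Harper} L.~H. Harper, \emph{Optimal assignments of numbers to vertices}, J. Soc. Indust. Appl. Math. 12 (1964), 131--135.

\bibitem{Jahangiri} S.~Jahangiri, \emph{A tilted entropy lemma for union-closed families}, arXiv:2612.17059, 2026.

\bibitem{Jiang} Y.~Jiang, \emph{Entropy bounds and global couplings for union-closed families}, arXiv:2609.08291, 2026.

\bibitem{Kahn} J.~Kahn, \emph{642.583 Problem Set 5} and solutions, course material, Rutgers University.

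\bibitem{Karpas} I.~Karpas, \emph{Two results on union-closed families}, arXiv:1708.01434, 2017.

\bibitem{Liu} J.~Liu, \emph{Improving the lower bound for the union-closed sets conjecture via conditionally IID coupling}, arXiv:2306.08824, 2023.

\bibitem{Montanari} A.~Montanari, \emph{Estimating random variables from random sparse observations}, European Trans. Telecommun. 19 (2008), 385--403.

\bibitem{Pebody} L.~Pebody, \emph{Extension of a method of Gilmer}, arXiv:2211.13139, 2022.

\bibitem{RT} P.~Raghavendra and N.~Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. SODA 2012, 373--387.

\bibitem{Reimer} D.~Reimer, \emph{An average set size theorem}, Combin. Probab. Comput. 12 (2003), 89--93.

\bibitem{Sawin} W.~Sawin, \emph{An improved lower bound for the union-closed set conjecture}, arXiv:2211.11504, 2022.

\bibitem{Wang} Y.~Wang, \emph{The weighted union-set conjecture is false}, arXiv:2609.25101, 2026.

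\bibitem{Yu} L.~Yu, \emph{Dimension-free bounds for the union-closed sets conjecture}, Entropy 25 (2023), 767.

\end{thebibliography}

\end{document}
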